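\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\bA}{\mathbf A}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\load}{load}

\title{On intersection theorems for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h_k(n,p)$ be the random $k$-uniform hypergraph on $n$ points, with $k/n$ tending to a positive constant. We prove a transference theorem for the extremal problems in which one forbids $r$ sets some prescribed intersections of which are empty. For every such problem we find the exponential rate of the threshold at which $\h_k(n,p)$ inherits the extremal density of the complete hypergraph. If the deterministic problem has a stable, critical extremal junta, then $\h_k(n,p)$ inherits the \emph{exact} extremal families at the same rate. For strictly balanced problems we locate this threshold to within a factor $1+o(1)$.

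In particular we obtain sharp thresholds for Frankl's theorem on $r$-wise intersecting families and for the Erd\H{o}s--Chv\'atal simplex problem, for all $r\ge3$ and all limits $0<\lim k/n<1-1/r$.
\end{abstract}

\section{Introduction}\label{Intro}

For graphs, and for hypergraphs of fixed uniformity, there is a general theory of when an extremal theorem survives passage to a sparse random subset. Conlon and Gowers \cite{CG} and Schacht \cite{Sch} found the threshold for the asymptotic form of every Tur\'an-type theorem. For graphs the exact form is also well understood, through the work of DeMarco and Kahn \cite{DK}, Hoshen and Samotij \cite{HS}, and Hoshen, Samotij and Zhukovskii \cite{HSZ}.

The intersection theorems of extremal set theory lie outside this framework, because they concern sets whose size $k$ grows with the size $n$ of the ground set. Write $\K=\binom{[n]}k$ and $N=|\K|$, and let $\h=\h_k(n,p)$ contain each member of $\K$ independently with probability $p$. A \emph{star} of $\h$ consists of all its members that contain some given point.

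Balogh, Bohman and Mubayi \cite{BBM} asked when $\h$ obeys the Erd\H{o}s--Ko--Rado theorem, meaning that its largest intersecting subfamilies are stars. Hamm and Kahn settled this for $k$ up to about $\frac12\sqrt{n\log n}$ in \cite{HK1}, and treated $n=2k+1$ with $p$ near $1$ in \cite{HK2}. Sufficient conditions for $k\le n/4$ were given by Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS}, and the asymptotic problem was studied by Gauy, H\`an and Oliveira \cite{GHO}. Hamm and Kahn conjectured that only two things can go wrong. Either there is a large ``generic'' intersecting family, or there is a family of Hilton--Milner type, essentially a star together with one further set.

These papers concern a forbidden \emph{pair} of sets. Here we give a general theory, for any number of sets, in the range
\[
k/n\to\kappa\in(0,1),
\]
which is assumed from now on. We begin with an example.

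A family is \emph{$r$-wise intersecting} if any $r$ of its members have a common point. An \emph{$r$-simplex} will mean $r$ sets that have no common point, although any $r-1$ of them do. Frankl \cite{Frankl} proved that stars are largest $r$-wise intersecting families when $k\le(1-1/r)n$. Chv\'atal \cite{Chv}, extending a question of Erd\H{o}s, conjectured that for $k\ge r$ it is enough to forbid $r$-simplices; see \cite{KM,KL,Currier} for solutions in wide ranges. Set
\[
T=\frac1{(r-1)!}\sum_{j\ge0}(-1)^j\binom kj\binom{n-1-j}{k-1-j}^{r-1}
\]
and
\begin{equation}\label{p0}
p_0=\left(\frac{\log\big(NT^{-1/(r-1)}\big)}{T}\right)^{1/(r-1)} .
\end{equation}
We use ``a.s.'' for ``with probability tending to $1$ as $n\to\infty$.''

\begin{thm}\label{Simplex}
Fix $r\ge3$, $\kappa<1-1/r$ and $\eps>0$.

\smallskip\noindent
{\rm(a)} If $p\ge(1+\eps)p_0$, then a.s.\ every largest $r$-wise intersecting subfamily of $\h$ is a star, and so is every largest subfamily with no $r$-simplex.

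\smallskip\noindent
{\rm(b)} If $e^{\eps n}/N\le p\le(1-\eps)p_0$, then a.s.\ no star of $\h$ is even a maximal $r$-wise intersecting subfamily.
\end{thm}

Up to a factor $1+o(1)$, the number $T$ counts the ways to choose $r-1$ members of a star of $\K$ which, together with a given set outside the star, have empty intersection. So $p_0$ is the point at which the obstruction of Hilton--Milner type disappears.

\medskip\noindent
\textbf{Patterns.}
Fix $r\ge2$ and a family $\Delta$ of subsets of $[r]$ that is closed under taking subsets, contains all singletons, and does not contain $[r]$. Let $\bA=(A_1,\dots,A_r)$ be a tuple of subsets of a finite set. The \emph{type} of a point $x$ is $\{i:x\in A_i\}$, and $\nu_\bA$ denotes the distribution of the type of a uniformly random point. We call $\bA$ a \emph{$\Delta$-tuple} if all types belong to $\Delta$. Equivalently, $\bigcap_{i\in\sigma}A_i=\emptyset$ for each $\sigma\notin\Delta$.

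A \emph{pattern} is a convex set $\T$ of probability distributions on $\Delta$. A \emph{configuration} is a set of $r$ distinct members of $\K$ which, in some order, satisfy $\nu_\bA\in\T$. A family is \emph{$\T$-free} if it contains no configuration, and $\ex(\h)$ is the largest size of a $\T$-free subfamily of $\h$.

We regard a distribution $\nu$ on $\Delta$ as the law of a random vector $X\in\{0,1\}^r$. Let $\T^\circ$ be the set of $\nu$ that lie in the interior of $\T$ (within the affine space of functions on $\Delta$ with sum $1$) and have all marginals $\Pr(X_i=1)$ equal to $\kappa$. \emph{We always assume $\T^\circ\neq\emptyset$.} Here are some examples.
\begin{itemize}
\item Let $\Delta$ consist of all proper subsets of $[r]$, with $\kappa<1-1/r$. Allowing all distributions gives $r$-wise intersecting families. Requiring $\nu([r]\sm\{i\})>0$ for all $i$ gives simplices. For $r\ge3$, requiring $1-\nu(\emptyset)\le2\Pr(X_1=1)$ gives Mubayi's \emph{clusters} \cite{Mub}, that is, $r$ sets with empty intersection and union of size at most $2k$.
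\item Let $\Delta$ consist of the independent sets of a graph $\Gamma$ on $[r]$, and allow all distributions. Then we are forbidding copies of $\Gamma$ in the Kneser graph, as in \cite{AT}. Complete $\Gamma$ gives the Erd\H{o}s matching problem.
\end{itemize}

Write $H_\nu(X_U)$ for the entropy of $(X_i:i\in U)$, and $h$ for the binary entropy function. The role of the usual density parameter is played by
\[
\gamma=\sup_{\nu\in\T^\circ}\gamma(\nu),\qquad\text{where}\qquad
\gamma(\nu)=\min_{U\sub[r],\ |U|\ge2}\ \frac{H_\nu(X_U)-h(\kappa)}{|U|-1}.
\]
Then $0<\gamma<h(\kappa)$. The second inequality holds because $[r]\notin\Delta$, which prevents the $X_i$ from being independent.

The natural $\T$-free families are juntas. For finite $W$, call $\J\sub2^W$ \emph{$\Delta$-free} if no $r$ of its members, with repetitions allowed, form a $\Delta$-tuple. If $W\sub[n]$, then the \emph{junta} $\{A\in\K:A\cap W\in\J\}$ is $\T$-free. Let $\mu_\kappa$ be the product measure with bias $\kappa$, and let $\pi$ be the supremum of $\mu_\kappa(\J)$ over all $W$ and all $\Delta$-free $\J$. Giving the points independent types with a law from $\T^\circ$ shows that $\pi\le1-1/r$.

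Let $\J_0\sub2^{W_0}$ be $\Delta$-free. The juntas obtained by placing $W_0$ in $[n]$ in all possible ways will be called \emph{canonical}. We say that $\J_0$ is
\begin{itemize}
\item \emph{stable} if for each $\eta>0$ there is a $\xi>0$ such that every $\Delta$-free $\J$ with $\mu_\kappa(\J)\ge\mu_\kappa(\J_0)-\xi$ has measure at most $\eta$ outside some placement of $\J_0$ (so that $\pi=\mu_\kappa(\J_0)$);
\item \emph{critical} if each $Z\in2^{W_0}\sm\J_0$ occurs in a $\Delta$-tuple whose other $r-1$ entries lie in $\J_0$.
\end{itemize}
Finally, $\h$ is \emph{exact} if each of its largest $\T$-free subfamilies has the form $\h\cap J$ with $J$ canonical. Without criticality even $\K$ is not exact, since one can add a set to a canonical junta.

\begin{thm}\label{MT}
Fix a pattern and $\eps>0$.

\smallskip\noindent
{\rm(a)} If $p\ge e^{-(\gamma-\eps)n}$, then a.s.\ $\ex(\h)=(\pi+o(1))pN$. If moreover $\J_0$ is stable and critical, then $\h$ is a.s.\ exact.

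\smallskip\noindent
{\rm(b)} If $1/N\ll p\le e^{-(\gamma+\eps)n}$, then a.s.\ $\ex(\h)=(1-o(1))pN$.
\end{thm}

Let $\nu^*$ be the distribution on $\Delta$ of largest entropy among those with all marginals $\kappa$. The pattern is \emph{strictly balanced} if $\nu^*\in\T^\circ$ and the minimum defining $\gamma(\nu^*)$ is attained only at $U=[r]$. In this case we can say much more. Let $E$ be the number of $\Delta$-tuples in $\K^r$. For a canonical $J$, let $T$ be the minimum, over $A\in\K\sm J$, of the number of $(r-1)$-subsets of $J$ that form a configuration with $A$. Define $p_0$ from this $T$ by \eqref{p0}.

\begin{thm}\label{Sharp}
Fix a strictly balanced pattern and $\eps>0$, and put $\tau=(N/E)^{1/(r-1)}$.

\smallskip\noindent
{\rm(a)} A.s.\ $\ex(\h)=(\pi+o(1))pN$ if $p\gg\tau$, and $\ex(\h)=(1-o(1))pN$ if $1/N\ll p\ll\tau$.

\smallskip\noindent
{\rm(b)} If $\J_0$ is stable and critical and $p\ge(1+\eps)p_0$, then $\h$ is a.s.\ exact.

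\smallskip\noindent
{\rm(c)} If $\J_0$ is critical and $e^{\eps n}/N\le p\le(1-\eps)p_0$, then a.s.\ there is no canonical $J$ for which $\h\cap J$ is a maximal $\T$-free subfamily of $\h$.
\end{thm}

We will see that $p_0$ has order $n^{1/(r-1)}\tau$. Thus for every strictly balanced pattern with a stable, critical $\J_0$ the picture is the one that Hamm and Kahn proposed for pairs. Generic families cease to compete at $\tau$, and the exact theorem holds as soon as canonical families are maximal.

The hypotheses on $\J_0$ involve neither $\T$ nor $\h$. We verify them in two cases.

\begin{prop}\label{Stars}
{\rm(a)} If $\Delta$ consists of all proper subsets of $[r]$ and $\kappa<1-1/r$, then a single star is stable and critical.

\smallskip\noindent
{\rm(b)} Let $\Delta$ be arbitrary, and let $s+1$ be the least number of its members that cover $[r]$. Suppose that $s$ members of $\Delta$ cover all but one point of $[r]$. Then for all sufficiently small $\kappa$ the union of $s$ stars is stable and critical.
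\end{prop}

Part (a) gives Theorem~\ref{Simplex}, and with Theorem~\ref{MT} it also gives the exact theorem for clusters. Part (b) covers, for instance, every graph $\Gamma$ whose chromatic number drops when some vertex is deleted.

Our arguments need $\kappa>0$ and $\T^\circ\ne\emptyset$. They say nothing about $k=o(n)$, or about boundary values such as $\kappa=1-1/r$. For patterns that are not strictly balanced they give only the exponential rate of the threshold. The case $r=2$ is allowed throughout, but our interest is in $r\ge3$.

\medskip
Section~\ref{Main} reduces the positive results to three lemmas. After some preparation in Sections~\ref{Prelim} and~\ref{Gen}, these are proved in Sections~\ref{PL1}--\ref{PL3}. Section~\ref{StarSec} proves Proposition~\ref{Stars} and deduces Theorem~\ref{Simplex}, and Section~\ref{Nec} contains the negative results.

\medskip\noindent
\textbf{Usage.}
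Logarithms are natural and $n$ is large. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the pattern, $\kappa$, $\eps$ and $\J_0$. We may and do assume that $\eps$ is small. Two subfamilies of $\K$ are \emph{disjoint} if they have no member in common. We ignore rounding of large numbers.

\section{Main points}\label{Main}

We prove the positive parts of Theorems~\ref{MT} and~\ref{Sharp} together, in two settings.

\smallskip\noindent
\textbf{Setting I} (Theorem~\ref{MT}). Fix $\nu\in\T^\circ$ with $\gamma(\nu)>\gamma-\eps/4$, and put $\tau=e^{-(\gamma-\eps/2)n}$.

\smallskip\noindent
\textbf{Setting II} (Theorem~\ref{Sharp}). Take $\nu=\nu^*$ and $\tau=(N/E)^{1/(r-1)}$.

\smallskip
In Section~\ref{Gen} we define a probability measure $\omega$ on ordered configurations whose distribution of types is close to $\nu$. In Setting II it is the uniform measure on these. The first lemma is deterministic.

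\begin{lemma}\label{LA}
For each $\eta>0$ there are $\xi>0$ and $w$ with the following property. If $\G\sub\K$ and $\omega(\G^r)<\xi$, then all but at most $\eta N$ members of $\G$ lie in a junta defined by a $\Delta$-free family on at most $w$ points.
\end{lemma}

\begin{lemma}\label{LB}
Let $p\gg\tau$ and $\eta>0$. Then a.s.\ $|\ex(\h)-\pi pN|\le\eta pN$. If $\J_0$ is stable, then a.s.\ each largest $\T$-free $\G\sub\h$ satisfies $|\G\sm J|\le\eta pN$ for some canonical $J$.
\end{lemma}

\begin{lemma}\label{LC}
Let $\J_0$ be critical, and let $p$ be as in Theorem~\ref{MT}(a) (Setting I) or Theorem~\ref{Sharp}(b) (Setting II). There is a $\beta>0$ such that a.s.\ the following holds for each canonical $J$ and each nonempty $\A\sub\h\sm J$ with $|\A|\le\beta pN$. There are more than $|\A|$ pairwise disjoint $(r-1)$-subsets of $\h\cap J$, each of which forms a configuration with some member of $\A$.
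\end{lemma}

Lemma~\ref{LB} contains the asymptotic statements. For exactness, note that $p\gg\tau$ in both settings (for Setting II see Proposition~\ref{Links}). Apply Lemma~\ref{LB} with $\eta=\beta$ to a largest $\T$-free $\G\sub\h$, and put $\A=\G\sm J$. If $\A\ne\emptyset$, then $\G$ omits a member of each of the subsets provided by Lemma~\ref{LC}. This gives $|\G|<|\h\cap J|$, which is impossible since $J$ is $\T$-free. So $\G\sub J$, and hence $\G=\h\cap J$. This proves Theorem~\ref{MT}(a), the first half of Theorem~\ref{Sharp}(a), and Theorem~\ref{Sharp}(b).

Lemma~\ref{LC} is the main point. The number of families $\A$ is far too large for a union bound, and their members may share most of their configurations. We choose from $\A$ a short sequence whose configurations are well spread. We then show that the whole of $\A$ is small compared with what this sequence alone produces.

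\section{Hypercontractivity, large deviations and containers}\label{Prelim}

On a product space $(2^V,\mu_b)$ we use the usual orthonormal Fourier expansion, with coefficients $\hat f(Y)$ for $Y\sub V$. The operator $\mathrm T_\sigma$ multiplies $\hat f(Y)$ by $\sigma^{|Y|}$. The following is contained in the general hypercontractivity theorem \cite[Chapter 10]{OD}.

\begin{thm}\label{Hyp}
If $b\in[c,1-c]$ and $0\le\sigma\le1-c$, then there is a $q\in(2,3]$, depending only on $c$, such that $\|\mathrm T_\sigma f\|_q\le\|f\|_2$ and $\|\mathrm T_\sigma f\|_2\le\|f\|_{q/(q-1)}$ for all $f$.
\end{thm}

We use Harris' inequality and the usual Chernoff bounds, including $\Pr(X\ge x)\le(e\,\E X/x)^x$ for binomial $X$. We also use Janson's inequality, in the following form; for all of these see \cite{JLR}. Suppose that each event $B_i$ asserts that a certain set of independent Bernoulli variables all equal $1$. Write $i\sim j$ if $i\ne j$ and the two sets meet. Then
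\begin{equation}\label{Janson}
\Pr(\text{no $B_i$ occurs})\le\exp\Big[-\sum_i\Pr(B_i)+\sum_{i\sim j}\Pr(B_iB_j)\Big].
\end{equation}

The next statement is a case of the container theorem of Balogh, Morris and Samotij \cite[Theorem 2.2]{BMS}; see also \cite{ST}.

\begin{thm}\label{Cont}
For all $r$, $C_0$ and $\xi>0$ there is a $C_1$ such that the following holds. Let $\tau\in(0,1)$, and let $F$ be an $r$-uniform hypergraph with $N$ vertices and $e(F)$ edges. Suppose that for each $j\in[r]$, any $j$ vertices lie in at most $C_0\tau^{j-1}e(F)/N$ edges. Then each independent set $I$ has a subset $S$ with $|S|\le C_1\tau N$ and $I\sub S\cup\X(S)$. Here $\X(S)$ depends only on $S$, and it either has fewer than $\xi N$ vertices or spans fewer than $\xi e(F)$ edges.
\end{thm}

\section{Generics}\label{Gen}

Choose distributions $\nu_n\to\nu$ on $\Delta$ whose marginals are exactly $k/n$. In Setting I we obtain them from $\nu$ by moving mass between $\emptyset$ and the singletons. In Setting II we take $\nu_n$ to have the largest entropy subject to these marginals. By Lagrange multipliers it then has the form
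\begin{equation}\label{prodform}
\nu_n(\sigma)\ \propto\ \prod_{i\in\sigma}z_i\qquad(\sigma\in\Delta).
\end{equation}
A $\Delta$-tuple $\bA\in\K^r$ is \emph{typical} if $\|\nu_\bA-\nu_n\|_\infty\le n^{-1/3}$. Since $\nu$ is an interior point of $\T$, the entries of a typical tuple are distinct and form a configuration.

We will compare tuples of $k$-sets with tuples drawn from a product measure. To \emph{thin} a random subset of $[r]$ with parameter $\theta$ is to keep each of its elements independently with probability $\theta$. Thinning acts linearly on functions on $\Delta$, because $\Delta$ is closed under subsets, and it tends to the identity as $\theta\to1$. So we may fix $\theta<1$ for which $\nu_n$ is the thinning of a distribution $\nu'$ on $\Delta$ with all entries at least $c$. The marginals of $\nu'$ equal $\kappa':=k/(\theta n)$.

Give the points of $[n]$ independent types with law $\nu'$, and let $(S_1,\dots,S_r)$ be the resulting tuple. With probability $1-o(1)$ every $S_i$ has at least $k$ points. Conditionally on this, choose independent uniform $k$-subsets $A_i\sub S_i$, and let $Q$ be the law of $\bA=(A_1,\dots,A_r)$.

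Put $\W_K=\{\bA\in\K^r:\text{$\bA$ is a $\Delta$-tuple and }\|\nu_\bA-\nu_n\|_\infty\le K/\sqrt n\}$. Then
\begin{equation}\label{tight}
\liminf_{n}Q(\W_K)\to1\qquad\text{as }K\to\infty .
\end{equation}
Indeed, thinning the $S_i$ with parameter $\theta$ gives independent types with law $\nu_n$. Each thinned set can then be turned into a uniform $k$-subset of $S_i$ by adding or deleting random points, and the expected number of these is $O(\sqrt n)$.

\emph{In Setting I, let $\omega$ be $Q$ conditioned on $\bA$ being typical. In Setting II, let $\omega$ be uniform on the typical tuples.} Both $\omega$ and $Q$ are invariant under permutations of $[n]$.

\begin{prop}\label{things}
{\rm(a)} For each $\delta>0$ there are $K'$ and a permutation-invariant set $\W$ of tuples such that $\omega(\W),Q(\W)\ge1-\delta$ and $1/K'\le\omega/Q\le K'$ on $\W$.

\smallskip\noindent
{\rm(b)} In Setting II, at most $e^{-n^{1/4}}E$ of the $\Delta$-tuples in $\K^r$ are not typical.

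\smallskip\noindent
{\rm(c)} The $\omega$-probability that $j$ given coordinates take given values is at most $2\tau^{j-1}/N$. In Setting II, for $2\le j<r$, it is at most $e^{-cn}\tau^{j-1}/N$.

\smallskip\noindent
{\rm(d)} Under $\omega$, the types of any bounded number of given points are asymptotically independent, each with law $\nu$.
\end{prop}

\begin{proof}
In Setting I, (a) follows from \eqref{tight}. So for (a) and (b) we may work in Setting II. Write $\mathrm D$ for relative entropy, and $\nu_n^{\otimes n}(\bA)$ for the probability of $\bA$ when the types are independent with law $\nu_n$. By \eqref{prodform}, this probability is the same for all $\Delta$-tuples in $\K^r$, and
\[
H(\nu_\bA)=H(\nu_n)-\mathrm D(\nu_\bA\|\nu_n),\qquad\text{while}\qquad \mathrm D(\nu_\bA\|\nu_n)\asymp\|\nu_\bA-\nu_n\|_\infty^2 .
\]
The number of tuples with a given $\nu_\bA$ is a multinomial coefficient. It is always at most $e^{nH(\nu_\bA)}$, and in the typical range it has order $n^{-(|\Delta|-1)/2}e^{nH(\nu_\bA)}$. In that range the numbers $n\nu_\bA(\sigma)$ with $|\sigma|\ge2$ can be chosen freely and determine the others. Summing over them gives (b), and also gives \eqref{tight} for $\omega$.

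For (a) it now suffices to show that, for fixed $K$, the values $Q(\bA)$ with $\bA\in\W_K$ are within a bounded factor of one another. For $y\in[0,1]^r$, let $\nu^y$ be obtained from $\nu'$ by keeping $i$ with probability $y_i$. A randomly thinned set is uniform given its size, and
\[
\int_0^1\Pr(\mathrm{Bin}(m,x)=k)\,dx=\frac1{m+1}\asymp\frac1n\qquad(k\le m\le n).
\]
Hence
\[
Q(\bA)\asymp n^r\!\int(\nu^y)^{\otimes n}(\bA)\,dy
=n^r\,\nu_n^{\otimes n}(\bA)\int e^{n[\mathrm D(\nu_\bA\|\nu_n)-\mathrm D(\nu_\bA\|\nu^y)]}\,dy .
\]
Let $\bA\in\W_K$ and $y^0=(\theta,\dots,\theta)$. Then $\mathrm D(\nu_\bA\|\nu_n)=O_K(1/n)$, and $\mathrm D(\nu_\bA\|\nu^y)=O_K(1/n)$ whenever $|y-y^0|\le n^{-1/2}$. For every $y$, Pinsker's inequality applied to the marginals gives $\mathrm D(\nu_\bA\|\nu^y)\ge c|y-y^0|^2$. So the last integral has order $n^{-r/2}$, with constants depending on $K$. This proves (a).

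For (c), the case $j=1$ follows from symmetry. In general, the orbit of $(A_i:i\in U)$ under permutations has size $\exp[nH_\nu(X_U)+o(n)]$ when $\bA$ is typical, while $N=\exp[nh(\kappa)+o(n)]$. In Setting I this gives (c) by the choice of $\tau$. In Setting II we have $E=\exp[nH(\nu)+o(n)]$, so it gives the cases $2\le j<r$ by strict balance. The case $j=r$ follows from (b).

Finally (d) holds because, given $\nu_\bA$, the types are arranged uniformly at random.
\end{proof}

Note that in both settings $\tau\le e^{-cn}$ and $\tau N\ge e^{cn}$. We next show that small families expand.

\begin{prop}\label{SSE}
For each $\delta>0$ there is a $\beta_0>0$ such that, if $\B\sub\K$ has density $b\le\beta_0$ and $i\ne j$, then $\omega(A_i,A_j\in\B)\le\delta b$.
\end{prop}

\begin{proof}
Let $f(S)$ be the proportion of the $k$-subsets of $S$ that lie in $\B$, with $f(S)=0$ if $|S|<k$. Then $0\le f\le1$, and $\E f\le b$ under $\mu_{\kappa'}$. Under $\nu'$, the pair $(X_i,X_j)$ takes each of the values $00,01,10$ with probability at least $c$. So its correlation $\sigma$ satisfies $|\sigma|\le1-c$, and Theorem~\ref{Hyp} gives
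\[
Q(A_i,A_j\in\B)\le2\,\E f(S_i)f(S_j)\le2\sum_Y|\sigma|^{|Y|}\hat f(Y)^2\le2b^{1+c}.
\]
Take $\W$ from Proposition~\ref{things}(a), with $\delta/2$ in place of $\delta$. By symmetry $A_i$ is independent of the event $\W$. Thus $\omega(A_i,A_j\in\B)\le\delta b/2+2K'b^{1+c}$.
\end{proof}

Now let $\J_0$ be critical, $J$ canonical and $A\in\K\sm J$. The \emph{link} $L(A)$ is the set of $(r-1)$-subsets $e$ of $J$ for which some ordering of $e\cup\{A\}$ is typical. For $e\in L(A)$ put
\[
w_A(e)=N\,\omega\big(\{A_1,\dots,A_r\}=e\cup\{A\}\big).
\]
Let $T(A)$ be the number of all $(r-1)$-subsets of $J$ that form a configuration with $A$, so that $T=\min_AT(A)$.

\begin{prop}\label{Links}
We have $\sum_ew_A(e)\ge c$. In Setting II we also have
\[
w_A(e)\asymp\frac NE,\qquad T(A)\asymp\frac EN,\qquad |L(A)|\ge\big(1-O(e^{-n^{1/4}})\big)T(A).
\]
Consequently $\log(p_0N)\asymp n$, $\ p_0\asymp n^{1/(r-1)}\tau$ and $p_0^{r-1}T=(1+o(1))\log(p_0N)$.
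\end{prop}

\begin{proof}
Criticality gives a $\Delta$-tuple on $W_0$ whose $i$th entry, say, is $A\cap W_0$, and whose other entries lie in $\J_0$. By Proposition~\ref{things}(d), this is the trace of $\bA$ on $W_0$ with probability at least $c$. Given this trace, $A_i$ is uniform among the sets with the same trace as $A$. This proves the first assertion.

In Setting II the estimate for $w_A(e)$ is immediate, and it gives $|L(A)|\ge cE/N$. By symmetry $A$ occurs in at most $rE/N$ of the $\Delta$-tuples, and in at most $re^{-n^{1/4}}E/N$ of those that are not typical. The remaining assertions follow.
\end{proof}

\section{Proof of Lemma~\ref{LA}}\label{PL1}

The plan, a regularity lemma followed by a counting lemma in a product space, is that of the removal lemmas of Friedgut and Regev \cite{FR} and Lifshitz \cite{Lif}. Related statements for product measures appear in \cite{AF}. Our counting lemma is of the kind proved by Mossel \cite{Mossel}, and our regularity lemma is essentially that of Jones \cite{Jones}. Both have short proofs here, which we include.

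Let $\theta^+=\theta+n^{-1/3}$, and let $\nu^+$ be the thinning of $\nu'$ with parameter $\theta^+$. Its marginals are $\kappa^+=\theta^+\kappa'$. Put
\[
\varrho=\sqrt{\theta^+(1-\kappa')/(1-\kappa^+)}\in[c,1-c].
\]
Call a function $f$ on $(2^V,\mu_{\kappa^+})$ \emph{$\delta$-regular} if $\sum_{Y\ni x}\varrho^{|Y|}\hat f(Y)^2\le\delta$ for every $x\in V$.

\begin{prop}\label{Count}
There is a constant $m$ such that the following holds for every finite $V$. Let $f_1,\dots,f_r:2^V\to[0,1]$ be $\delta$-regular, and let $(S_1^+,\dots,S_r^+)$ have independent types with law $\nu^+$. Then
\[
\E\prod_jf_j(S^+_j)\ \ge\ \prod_j(\E f_j)^m-C\delta^c .
\]
\end{prop}

\begin{proof}
Generate the $S_j^+$ by thinning $(S_1,\dots,S_r)$, whose types have law $\nu'$, and put $F_j(S_j)=\E[f_j(S_j^+)\mid S_j]$. The left-hand side equals $\E\prod_jF_j(S_j)$. A one-coordinate calculation shows that the Fourier coefficients of $F_j$, with respect to $\mu_{\kappa'}$, are $\varrho^{|Y|}\hat f_j(Y)$.

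Order $V$ and expose the types one at a time. Let $M_j$ be the Doob martingale of $F_j(S_j)$, and let $d_{j,x}$ be its increment at $x$. This increment is the part of the expansion of $F_j$ indexed by the sets $Y$ with $\max Y=x$. Theorem~\ref{Hyp}, with $\sigma=\sqrt\varrho$, gives
\[
\|d_{j,x}\|_q^2\le a_{j,x}:=\sum_{\max Y=x}\varrho^{|Y|}\hat f_j(Y)^2 .
\]
We have $|d_{j,x}|\le1$, $\ a_{j,x}\le\delta$ and $\sum_xa_{j,x}\le1$. Therefore
\begin{equation}\label{third}
\sum_x\E|d_{j,x}|^3\le\sum_xa_{j,x}^{q/2}\le\delta^{q/2-1}.
\end{equation}

Let $P=\prod_jM_j^m$, where $m\ge3$ is an integer, and expand one step of $P$ by Taylor's theorem. Given the past, $d_{j,x}=u_j(X_j-\kappa')$, where the $u_j$ are known and $X$ has law $\nu'$. The linear term has mean zero. With $v_j=u_j/M_j$, the quadratic term has mean
\[
\frac P2\Big[m^2\Var\Big(\sum_jv_jX_j\Big)-m\sum_jv_j^2\Var X_j\Big].
\]
(It vanishes if some $M_j=0$.) Since $\nu'$ gives mass at least $c$ to $\emptyset$ and to each singleton, $\Var(\sum v_jX_j)\ge c\sum v_j^2$. So this mean is nonnegative if $m$ is a large enough constant. The remainder is $O(\sum_j|d_{j,x}|^3)$. Summing over $x$ and using \eqref{third}, we obtain $\E\prod F_j^m\ge\prod(\E f_j)^m-C\delta^c$. Finally $F_j\ge F_j^m$.
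\end{proof}

\begin{proof}[Proof of Lemma~\ref{LA}]
Let $f(S)$ be the proportion of the $k$-subsets of $S$ that lie in $\G$, again with $f(S)=0$ if $|S|<k$. Choose $\delta$ so that the error term in Proposition~\ref{Count} is at most $\frac12(\eta/3)^{mr}$. For $Z\sub W\sub[n]$, let $f_Z$ be the function $S\mapsto f(Z\cup S)$ on $2^{[n]\sm W}$.

There is a set $W$, of size bounded in terms of $\eta$, such that $f_Z$ is $\delta$-regular for all $Z$ outside a set of $\mu_{\kappa^+}$-measure at most $\eta/3$. To see this, consider
\[
\Phi(W)=\E_Z\sum_Y\varrho^{|Y|}\hat f_Z(Y)^2=\sum_Y\varrho^{|Y\sm W|}\hat f(Y)^2\in[0,1].
\]
Start with $W=\emptyset$. If the current $W$ fails, add to it one offending point for each $Z$ whose $f_Z$ is not $\delta$-regular. This adds at most $2^{|W|}$ points and raises $\Phi$ by at least $(\varrho^{-1}-1)\delta\eta/3$. So the process stops after a bounded number of steps.

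Let $\J$ consist of the $Z\sub W$ for which $f_Z$ is $\delta$-regular and $\E f_Z\ge\eta/3$. If $S$ has law $\mu_{\kappa^+}$, then with probability $1-o(1)$ we have $k\le|S|\le k+o(n)$, and a random $k$-subset of $S$ has the same trace on $W$ as $S$. Hence $\G$ has at most $(2\eta/3+o(1))N$ members outside the junta defined by $\J$.

Suppose that $\J$ contains a $\Delta$-tuple $(Z_1,\dots,Z_r)$. With probability at least $c^{|W|}$ this is the trace of $(S_1^+,\dots,S_r^+)$ on $W$. By Proposition~\ref{Count}, then,
\[
\E\prod_jf(S^+_j)\ge\xi_0:=\tfrac12c^{|W|}(\eta/3)^{mr}.
\]
The left-hand side is $Q(\G^r)+o(1)$, because a uniform $k$-subset of a thinning of $S_j$ is a uniform $k$-subset of $S_j$. Proposition~\ref{things}(a), with $\delta=\xi_0/2$, now gives $\omega(\G^r)\ge\xi$ for some $\xi=\xi(\eta)>0$. For this $\xi$, the hypothesis of the lemma therefore forces $\J$ to be $\Delta$-free.
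\end{proof}

\section{Proof of Lemma~\ref{LB}}\label{PL2}

The lower bound on $\ex(\h)$ comes from intersecting $\h$ with one nearly optimal junta. For the rest we use containers, as was done for pairs in \cite{GHO}.

Let $\eta'$ be a small constant, chosen below, and let $\xi$ be given by Lemma~\ref{LA} for $\eta'$. We first replace $\omega$ by an unweighted hypergraph. Put $M=N/(2\tau^{r-1})$, and retain each typical tuple $\bA$ independently with probability $M\omega(\bA)$. This is at most $1$ by Proposition~\ref{things}(c). By the same statement and the Chernoff bound, a.s.
\begin{itemize}
\item between $M/2$ and $2M$ tuples are retained;
\item for $j<r$, any $j$ sets occur together in $O(\tau^{j-1}M/N)$ retained tuples;
\item each $\G\sub\K$ with $\omega(\G^r)\ge\xi$ contains at least $\xi M/2$ retained tuples.
\end{itemize}
The union bounds are justified because $\tau^{j-1}M/N\ge1/(2\tau)$ is exponentially large for $j<r$, and because $M\gg N$. Fix such an outcome, and let $F$ be the $r$-uniform hypergraph on $\K$ formed by the retained tuples. Every $\T$-free family is independent in $F$.

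Apply Theorem~\ref{Cont}, with $\min\{\eta',\xi/(4\,r!)\}$ in place of $\xi$. Each $\T$-free $\G$ lies in $S\cup\X(S)$ for some $S\sub\G$ of size at most $\ell=O_{\eta'}(\tau N)=o(pN)$. Each container $\X=\X(S)$ has $|\X|<\eta'N$ or $\omega(\X^r)<\xi$. In either case, all but $\eta'N$ of its members lie in a junta defined by a $\Delta$-free family $\J$ on boundedly many points. This junta has size $(\mu_\kappa(\J)+o(1))N$, so
\begin{equation}\label{cont1}
|\X|\le(\pi+2\eta')N .
\end{equation}
If $\J_0$ is stable, let $\xi_1\le\eta$ be the constant that stability provides for $\eta/4$; otherwise put $\xi_1=\eta$. Take $\eta'=\xi_1/8$. In the stable case it follows that
\begin{equation}\label{cont2}
|\X|\le(\pi-\xi_1/2)N\qquad\text{or}\qquad|\X\sm J|\le\eta N/2\ \text{ for some canonical }J .
\end{equation}

Fix $S$, and let $\mathcal Y$ be either $\X(S)$ or the family $\X(S)\sm J$ in \eqref{cont2}. The probability that
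\[
S\sub\h\qquad\text{and}\qquad|(\h\cap\mathcal Y)\sm S|>p|\mathcal Y|+\eta'pN
\]
is at most $p^{|S|}\exp[-\Omega_{\eta'}(pN)]$. On the other hand,
\[
\sum_{|S|\le\ell}p^{|S|}\le(epN/\ell)^\ell=e^{o(pN)}.
\]
So a.s.\ none of these events occurs, and \eqref{cont1} gives $\ex(\h)\le(\pi+\eta)pN$. In the stable case, a largest $\T$-free $\G\sub\h$ has a.s.\ at least $(\pi-o(1))pN$ members. Its container must then satisfy the second alternative in \eqref{cont2}, and so $|\G\sm J|\le\eta pN$.\qed

\section{Proof of Lemma~\ref{LC}}\label{PL3}

There are only polynomially many canonical juntas. It is therefore enough to fix one of them, $J$, and show that the conclusion fails for $J$ with probability at most $e^{-\Omega(n)}$. We use constants
\[
\eps\gg\zeta\gg\zeta'\gg\beta_1\gg\beta,
\]
each sufficiently small in terms of those before it. In this section $c$, $C$ and $O(\cdot)$ do not depend on the last four.

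\medskip\noindent
\textbf{Weights.}
Put $\lambda=(1+\eps/2)\log(pN)$, so that $\lambda\asymp n$. For $A\in\K\sm J$ and $e\in L(A)$ define
\[
m_A(e)=\frac{\lambda\,w_A(e)}{\sum_{e'}w_A(e')}\quad\text{in Setting I},\qquad\qquad
m_A(e)=\frac\lambda{|L(A)|}\quad\text{in Setting II}.
\]
Then
\begin{equation}\label{mA}
\sum_em_A(e)=\lambda,\qquad m_A(e)\le C\lambda\,w_A(e),\qquad m_A(e)\le p^{r-1}.
\end{equation}
The second assertion follows from Proposition~\ref{Links}. In Setting I the third follows from $w_A(e)=O(\tau^{r-1})$ and $p\ge e^{\eps n/2}\tau$. In Setting II it follows from Proposition~\ref{Links}, since $p\ge(1+\eps)p_0$ gives $p^{r-1}T\ge(1+\eps-o(1))\log(pN)$. This is where the precise value of $p_0$ enters.

For each pair $(A,e)$, toss a coin that shows heads with probability $m_A(e)/p^{r-1}$, independently of $\h$ and of the other coins. Say that $(A,e)$ \emph{occurs} if its coin shows heads and $e\sub\h$. This has probability $m_A(e)$. The coins allow us to treat all larger values of $p$ at once.

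By \eqref{mA} and Proposition~\ref{things}(c), for every $f\sub J$,
\begin{equation}\label{single}
p^{-|f|}\sum_{e\supseteq f}m_A(e)=o(1)\ \text{ if }1\le|f|\le r-2,\qquad\quad
\sum_{e\supseteq f}m_A(e)=o(1)\ \text{ if }|f|=1.
\end{equation}
Indeed, the first expression is $O(n(\tau/p)^{|f|})$, with a further factor $e^{-cn}$ in Setting II, and the second is $O(n\tau)$.

\medskip\noindent
\textbf{Chains.}
We define certain sequences $A_1,\dots,A_i$ of distinct members of $\K\sm J$, called \emph{chains}, together with sets $L_l\sub L(A_l)$. The definition does not involve $\h$ or the coins. The empty sequence is a chain. Given a chain and a nonempty $f\sub J$ with $|f|\le r-1$, put
\[
\load(f)=p^{-|f|}\sum_{l\le i}\ \sum_{f\sub e\in L_l}m_{A_l}(e).
\]
Call $f$ \emph{heavy} if $\load(f)>\zeta$. For $A\in\K\sm J$, let $L'(A)$ consist of those $e\in L(A)$ that have no heavy subset. Call $A$ \emph{blocked} if
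\[
\sum_{e\in L'(A)}m_A(e)<(1-\zeta)\lambda .
\]
The chain may be extended by any new set $A$ that is not blocked, with $L_{i+1}=L'(A)$, provided that $i+1\le\beta_1pN/\lambda$. Nothing is blocked by the empty chain.

The \emph{mass} of a chain of length $i\ge1$ is
\[
\mu=\sum_l\sum_{e\in L_l}m_{A_l}(e)\in[(1-\zeta)\lambda i,\ \lambda i].
\]
In particular $\mu\le\beta_1pN$. The next two propositions say that a chain blocks few sets, and that it is very likely to produce many disjoint $(r-1)$-sets.

\begin{prop}\label{Blocked}
A chain of mass $\mu$ blocks at most $\zeta'\mu/p$ sets.
\end{prop}

\begin{proof}
We have $\sum_{|f|=j}p^j\load(f)=\binom{r-1}j\mu$, so there are at most $2^r\mu/(\zeta p^j)$ heavy sets of size $j$. If $A$ is blocked, then by \eqref{mA} there is a $j$ for which
\begin{equation}\label{blk}
\sum\{w_A(e):\ e\text{ contains a heavy set of size }j\}\ge c\zeta .
\end{equation}

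Let $j\ge2$. For a given $f$ of size $j$, Proposition~\ref{things}(c) gives $\sum_A\sum_{e\supseteq f}w_A(e)=O(\tau^{j-1})$. So the number of $A$ that satisfy \eqref{blk} is
\[
O\big(\zeta^{-2}(\mu/p)(\tau/p)^{j-1}\big)=o(\mu/p).
\]

For $j=1$, suppose that $\zeta'\mu/(2p)$ sets satisfy \eqref{blk}. Let $\B$ consist of these sets together with all $B\in J$ for which $\{B\}$ is heavy. Then $|\B|=O(\mu/(\zeta p))=O(\beta_1N/\zeta)$. Summing \eqref{blk} over the chosen sets and applying Proposition~\ref{SSE}, we get
\[
c\zeta\cdot\frac{\zeta'\mu}{2p}\ \le\ N\sum_{a\ne b}\omega(A_a,A_b\in\B)\ \le\ r^2\delta|\B|\ =\ O\Big(\frac{\delta\mu}{\zeta p}\Big),
\]
where $\delta\to0$ as $\beta_1\to0$. For small $\beta_1$ this is a contradiction.
\end{proof}

Given a chain, let $R$ be the largest number of pairs $(A_l,e)$, with $e\in L_l$, that occur and have pairwise disjoint $e$'s.

\begin{prop}\label{Many}
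For a chain of mass $\mu$,
\[
\Pr(R\le\zeta\mu)\le\exp\big[-\big(1-O(\zeta\log(1/\zeta))\big)\mu\big].
\]
\end{prop}

\begin{proof}
Once a set is heavy its load never increases. So \eqref{single} gives
\begin{equation}\label{loads}
\load(f)\le2\zeta\ \text{ for }|f|\le r-2,\qquad\quad p\cdot\load(f)\le2\zeta\ \text{ for }|f|=1 .
\end{equation}

We first bound the second sum in \eqref{Janson} for the events ``$(A_l,e)$ occurs.'' Two such events, indexed by $(A_l,e)$ and $(A_{l'},e')$ with $f=e\cap e'\neq\emptyset$, occur together with probability $m_{A_l}(e)\,m_{A_{l'}}(e')\,p^{-|f|}$. By \eqref{loads}, the terms with $e\ne e'$ contribute $O(\zeta\mu)$. If $e=e'$, then $l\ne l'$, and $e$ was not heavy when the later of the two sets was added. So these terms contribute at most $2\zeta\mu$.

We now use the familiar device of maximal disjoint families (see \cite[Section 8.4]{AS}). If $R\le\zeta\mu$, there are $x\le\zeta\mu$ occurring pairs with disjoint $e$'s such that no pair disjoint from all of them occurs. Fix a candidate for this list of $x$ pairs. By \eqref{loads}, the pairs that meet it have total probability at most $2\zeta rx=O(\zeta\mu)$. The remaining pairs are independent of the list, and by \eqref{Janson} the probability that none of them occurs is at most $\exp[-(1-O(\zeta))\mu]$. Finally, the expected number of occurring lists is at most
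\[
\sum_{x\le\zeta\mu}\mu^x/x!\le(e/\zeta)^{\zeta\mu}.\qedhere
\]
\end{proof}

\noindent
\textbf{Conclusion.}
Call a nonempty chain \emph{bad} if $R\le\zeta\mu$, or if $\h$ contains at least $\zeta\mu/2$ blocked sets that are not in the chain. By Proposition~\ref{Blocked}, the second event has probability at most
\[
(2e\zeta'/\zeta)^{\zeta\mu/2}\le e^{-\mu}.
\]
Both events are independent of the event that the chain itself lies in $\h$. Recall that $\mu\ge(1-\zeta)(1+\eps/2)\,i\log(pN)$ for a chain of length $i$. With Proposition~\ref{Many}, this shows that the expected number of bad chains in $\h$ is at most
\[
\sum_{i\ge1}(pN)^i\cdot2(pN)^{-(1+\eps/4)i}=e^{-\Omega(n)} .
\]

Suppose then that $\h$ contains no bad chain. Let $\A\sub\h\sm J$ be nonempty with $|\A|\le\beta pN$, and take a chain in $\A$ that cannot be extended within $\A$. It is nonempty, so $R>\zeta\mu$. If it has the greatest permitted length, then $\zeta\mu\ge\zeta\beta_1pN/2\ge|\A|$. Otherwise it blocks every other member of $\A$. In that case its length $i$ is $O(\mu/n)$, and
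\[
|\A|\le i+\zeta\mu/2\le\zeta\mu .
\]
In both cases $R>|\A|$, which is the assertion of the lemma.\qed

\section{Stars}\label{StarSec}

We now prove Proposition~\ref{Stars}. The approach through biased measures is due to Dinur and Friedgut \cite{DF} and to Ellis, Keller and Lifshitz \cite{EKL}; the general junta method is developed in \cite{KL}.

In both parts, the family in question is $\Delta$-free and critical directly from the definitions, so only stability needs proof. The up-closure of a $\Delta$-free family is $\Delta$-free, so we need only consider increasing $\J$. For such $\J$ write $m(b)=\mu_b(\J)$. We use four standard facts.
\begin{itemize}
\item[(i)] (Margulis--Russo; see \cite{OD}.) The derivative $m'(b)$ is the total influence of $\J$ under $\mu_b$, and $b(1-b)m'(b)=\sum_Y|Y|\,\hat{\mathbf 1}_\J(Y)^2$.
\item[(ii)] (See \cite[Section 2.5]{Grim}.) If $a\le b$, then $m(a)\le m(b)^{\log a/\log b}$.
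\item[(iii)] (Friedgut, Kalai and Naor \cite{FKN}; for biased measures see \cite{JOW}.) For $b\in[c,1-c]$, a Boolean function whose Fourier weight above level $1$ is at most $\xi$ agrees with a function of one coordinate outside a set whose measure tends to $0$ with $\xi$.
\item[(iv)] (Friedgut \cite{Fri}.) For $b\in[c,1-c]$, a Boolean function of total influence at most $K$ agrees with a Boolean function of $O_{K,\delta,c}(1)$ coordinates outside a set of measure $\delta$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{Stars}(a)]
Put $b_1=1-1/r$. Omit each point from exactly one of $r$ sets, chosen at random. This gives a $\Delta$-tuple whose entries have law $\mu_{b_1}$, so $m(b_1)\le b_1$.

Suppose that $m(\kappa)\ge\kappa-\xi$, and put
\[
\phi(b)=\log\frac{m(b)}{1-m(b)}-\log\frac b{1-b}.
\]
Then $\phi(\kappa)\ge-C\xi$ and $\phi(b_1)\le0$. By (i), $\phi'(b)$ is at least the Fourier weight of $\mathbf 1_\J$ above level $1$. So this weight is $O(\xi)$ for some $b\in[\kappa,b_1]$.

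By (iii), $\J$ is close under $\mu_b$ to a family that depends on one point $x$. Since $\kappa-\xi\le m(b)\le b_1$ and $\J$ is increasing, that family is the star of $x$. Thus $\{Z\in\J:x\notin Z\}$ has small measure as a family on the other points. It is increasing, so the same is true under $\mu_\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Stars}(b)]
In this proof $o(\cdot)$ refers to $\kappa\to0$, uniformly in $\J$, and constants depend only on $r$. For $Z\sub W$, the \emph{section} of $\J$ at $Z$ is $\{Y:Y\cap W=\emptyset,\ Z\cup Y\in\J\}$. For $b\le1/r$ there are $r$ pairwise disjoint random sets, each with law $\mu_b$. Hence $m(b)\le1-1/r$.

By (i), some $b\in[1/(2r),1/r]$ has total influence at most $2r$. By (iv), there is then a set $W$ of bounded size such that some section has $\mu_b$-measure at most $b^2$. By monotonicity, the same holds for the section at $\emptyset$. By (ii), that section has $\mu_\kappa$-measure at most $\kappa^2$.

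Let $I$ be the set of $x\in W$ for which the section at $\{x\}$ has $\mu_b$-measure greater than $1-1/r$. Then $|I|\le s$. For otherwise we could use $s+1$ members of $\Delta$ that partition $[r]$ as the types of $s+1$ points of $I$, and add disjoint random sets outside $W$, to get a $\Delta$-tuple in $\J$. By (ii), the sections at the other singletons have $\mu_\kappa$-measure $o(1)$. The traces with at least two points have total measure $O(\kappa^2)$.

Let $m_0=1-(1-\kappa)^s$ be the measure of a union of $s$ stars, and suppose that $m(\kappa)\ge m_0-\xi$ with $\xi\le\kappa^2$. The preceding estimates force $|I|=s$. They also show that the section at each $\{x\}\sub I$ has $\mu_\kappa$-measure $1-o(1)$.

Now take sections with respect to $I$ instead of $W$. Let $\alpha$ be the $\mu_\kappa$-measure of the section at $\emptyset$, and let $1-\rho$ be the least $\mu_\kappa$-measure of a section at a singleton. By monotonicity $\rho=o(1)$.

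Choose $v\in[r]$ and $s$ members of $\Delta$ that partition $[r]\sm\{v\}$, and use these as the types of the points of $I$. Outside $I$, add pairwise disjoint random sets, with law $\mu_{1/2}$ in coordinate $v$ and $\mu_{1/(2r)}$ in the other coordinates. The result is a $\Delta$-tuple, so its entries cannot all lie in $\J$. Hence the section at $\emptyset$ has $\mu_{1/2}$-measure at most $r\rho\le1/4$. By (ii),
\[
\alpha\le(r\rho)^{\log_2(1/\kappa)}\le4r\kappa^2\rho .
\]
Thus, for small $\kappa$,
\[
m_0-\xi\le m(\kappa)\le m_0+\alpha-\kappa(1-\kappa)^{s-1}\rho\le m_0-\kappa\rho/2 .
\]
This gives $\alpha\le8r\kappa\xi$, which proves stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Simplex}]
Let $\Delta$ consist of the proper subsets of $[r]$. The distribution $\nu^*$ is positive on $\Delta$, so it is an interior point of the patterns for both $r$-wise intersecting families and simplices. Being unique, it is also exchangeable. Hence the conditional entropies $h_j=H(X_j\mid X_1,\dots,X_{j-1})$ do not increase with $j$.

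Given $X_2=\dots=X_{r-1}=1$, the pair $(X_1,X_r)$ can equal $01$ and $10$ but not $11$. So $X_1$ and $X_r$ are conditionally dependent, and $h_r<h_{r-1}$. The average of $h_2,\dots,h_j$ is therefore strictly larger for $j<r$ than for $j=r$. This says that both patterns are strictly balanced.

By inclusion--exclusion, the sum defining $T$ before Theorem~\ref{Simplex} counts the ordered $(r-1)$-tuples from a star whose intersection misses a given set outside the star. By Propositions~\ref{things}(b) and~\ref{Links}, that $T$ agrees up to a factor $1+o(1)$ with the $T$ of Theorem~\ref{Sharp}, for either pattern. The theorem now follows from Theorem~\ref{Sharp} and Proposition~\ref{Stars}(a).
\end{proof}

\section{Necessity}\label{Nec}

\noindent\emph{Proof of Theorem~\ref{MT}(b).}
There are polynomially many possible distributions $\nu_\bA$ of ordered configurations. As $n\to\infty$, their limit points lie in the closure of $\T$ and have marginals $\kappa$. By convexity these limit points lie in the closure of $\T^\circ$. So for each possible distribution there is a $U\sub[r]$, with $|U|\ge2$, such that
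\[
H_{\nu_\bA}(X_U)\le h(\kappa)+(|U|-1)(\gamma+o(1)).
\]
The number of tuples $(A_i:i\in U)$ that arise from this distribution is at most $\exp[nH_{\nu_\bA}(X_U)]$, and each consists of distinct sets. The expected number of them in $\h$ is therefore at most $pNe^{-\eps n/2}$.

Delete one set from each such tuple in $\h$, for every distribution. A.s.\ this removes $o(pN)$ sets, and what remains is $\T$-free.\qed

\medskip
The second half of Theorem~\ref{Sharp}(a) is simpler. If $p\ll\tau$, then the expected number of configurations in $\h$ is at most $p^rE=o(pN)$, and we delete a set from each.

\medskip\noindent\emph{Proof of Theorem~\ref{Sharp}(c).}
Fix a canonical $J$, and let $\A_0$ be the family of $A\in\K\sm J$ with $T(A)=T$. Since $T(A)$ depends only on the trace of $A$ on $W_0$, we have $|\A_0|\ge cN$. Call $A\in\A_0$ \emph{free} if it forms no configuration with members of $\h\cap J$, and let $Z$ be the number of free sets in $\h$. It is enough to show that $\Pr(Z=0)$ is smaller than every negative power of $n$.

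Put $\Lambda=p^{r-1}T$ and $\delta=e^{-n^{1/5}}$. By Proposition~\ref{Links}, $\Lambda=O(n)$ and $p/\tau=O(n)$. Harris' inequality gives
\begin{equation}\label{free}
\Pr(A\text{ is free})\ge(1-p^{r-1})^T\ge(1-\delta)e^{-\Lambda}.
\end{equation}
It follows that $\E Z\ge e^{cn}$. Indeed, if $p\le\tau$ then $\Lambda=O(1)$ and $pN\ge e^{\eps n}$. Otherwise $\log(pN)=\log(p_0N)-O(\log n)$, while $\Lambda\le(1-\eps+o(1))\log(p_0N)$.

For distinct $A,A'\in\A_0$ we apply \eqref{Janson} to the events $\{e\sub\h\}$, indexed by the disjoint union of $L(A)$ and $L(A')$. By Proposition~\ref{Links}, their probabilities sum to at least $2\Lambda-\delta$.

By Proposition~\ref{things}(c), any $j$ sets occur together in $O(\tau^{j-r})$ typical tuples, with a further factor $e^{-cn}$ when $2\le j<r$. So the overlapping pairs within $L(A)$ contribute at most
\[
C\Lambda\sum_{j=1}^{r-2}p^{r-1-j}\,\tau^{j+1-r}e^{-cn}\le\delta
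\]
to the second sum in \eqref{Janson}, and similarly for $L(A')$. Let $\Sigma(A,A')$ be the contribution of the pairs with one member in each link. Then
\[
\sum_{A'}\Sigma(A,A')\le C\Lambda\sum_{j=1}^{r-1}p^{r-1-j}\,\tau^{j-r}\le n^C/p .
\]
Thus, given $A$, we have $\Sigma(A,A')\le\delta$ for all but at most $n^C/(\delta p)$ choices of $A'$. For these $A'$, \eqref{Janson} and \eqref{free} give
\[
\Pr(A,A'\text{ are free})\le(1+O(\delta))\Pr(A\text{ is free})\Pr(A'\text{ is free}).
\]
For the exceptional $A'$ we use the trivial bound $\Pr(A\text{ is free})$.

Whether $A$ is free depends only on $\h\cap J$, so it is independent of $\h\sm J$. Therefore
\[
\E Z^2\le(1+O(\delta))(\E Z)^2+(1+n^C/\delta)\,\E Z ,
\]
and Chebyshev's inequality gives $\Pr(Z=0)=O(\delta)$.\qed

\end{document}
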